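\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\YY}{\mathcal Y}
\newcommand{\MM}{\mathfrak M}
\newcommand{\QQ}{\mathfrak Q}
\newcommand{\mm}{\mathfrak m}
\newcommand{\rr}{\mathfrak r}
\newcommand{\lb}{\bar\lambda}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\pen}{pen}

\title{The optimal penalty in the exponential risk bound\\ for quasi likelihood estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which penalties give a uniform exponential bound for the maximum of a normalized quasi log-likelihood under the moment conditions of Spokoiny (2009).
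(1) The condition on the penalty is necessary and sufficient, up to absolute constants in the bound and in the scale of the metric.
(2) It covers every exponent $\varrho\in(0,1]$, with constants independent of $\varrho$.
(3) No regularity of the metric and no bound on the dimension or the local entropy is assumed.
(4) In $\R^p$ the condition becomes an exact integral test.
(5) For large samples we find the best constant penalty up to $o(1)$.
The bound is illustrated on single-index regression.
\end{abstract}

\noindent\emph{Keywords:} exponential risk bound, quasi maximum likelihood, optimal penalty, majorizing measure.

\section{Introduction}

Let $\LL(\theta)$, $\theta\in\Theta$, be a scaled quasi log-likelihood. Denote by $\tilde\theta$ its maximizer and by $\theta_0$ the maximizer of its mean. With $\LL(\theta,\theta_0)=\LL(\theta)-\LL(\theta_0)$, the rate function is $\MM(\theta)=-\log\E e^{\LL(\theta,\theta_0)}$. The field
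\[
 Y(\theta)=\LL(\theta,\theta_0)+\MM(\theta)
\]
then satisfies $\E e^{Y(\theta)}=1$ and $Y(\theta_0)=0$. Concentration and confidence statements for $\tilde\theta$ follow from any bound
\begin{equation}\label{goal}
 \E\exp\Bigl\{\varrho\sup_{\theta\in\Theta}\,[Y(\theta)-\pen(\theta)]\Bigr\}\le\QQ .
\end{equation}
Theorem 2.1 of Spokoiny \cite{Sp09} gives such a bound for $\Theta\subseteq\R^p$ and $\varrho<1$; see also \cite{GS09}. It assumes that the centered gradient has exponential moments on the scale of a matrix $V(\theta)$, that $V$ varies slowly (condition $(V)$ there), and that
\begin{equation}\label{old}
 \int_\Theta\sqrt{\det V(\theta)}\;e^{-\varrho\pen_\epsilon(\theta)}\,d\theta<\infty ,
\end{equation}
where $\pen_\epsilon$ is the infimum of $\pen$ over an $\epsilon$-ball. The later finite sample theory \cite{Sp12} adds conditions on the mean of $\LL$ and also gives sufficient conditions. This paper describes all penalties for which \eqref{goal} holds.

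For centered fields there is an extensive theory based on majorizing measures \cite{Ta87,Ta90,KR04,Be06,Be07}. Its most recent forms include the rate-distortion bounds of Liu \cite{Liu} and the pointwise envelopes of Xu \cite{Xu} and of Hu and Simchi-Levi \cite{HS}. These envelopes do not use the normalization $\E e^{Y(\theta)}=1$. They grow at least linearly with the distance from $\theta_0$, whereas in $\R^p$ the right penalty is logarithmic. The normalization is used by Mourtada \cite{Mo}, who finds the logarithm of the left side of \eqref{goal} up to a constant factor in the Gaussian shift model, with $\varrho=1$ and no penalty. In our problem the logarithm of the prior mass has to enter with coefficient exactly one. Also, Gaussian fields turn out not to be the worst case. We know of no earlier converse to \eqref{goal}.

We attach an explicit penalty to every probability measure on $\Theta$. Each of these penalties is admissible. Conversely, every admissible penalty dominates one of them, up to an additive constant and a fixed rescaling of the metric. In $\R^p$ with constant $V$ and sub-Gaussian gradient, condition \eqref{old} is replaced for Lipschitz $\pen\ge0$ by
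\[
 \int(1+\pen)^{p/2}e^{-\pen}\,d\theta<\infty\quad(\varrho<1),
 \qquad
 \int(1+\|\theta\|)^{p}e^{-\pen}\,d\theta<\infty\quad(\varrho=1),
\]
and both conditions are necessary.

Section~\ref{Smain} states the results and discusses them. Section~\ref{Ssi} treats single-index regression. All the results are proved in Section~\ref{Sfield}, in the language of random fields.

\section{Optimal exponential bound for the maximum likelihood}\label{Smain}

Let $(\Theta,d)$ be a separable metric space with closed balls $B(\theta,r)$, and fix $\lb\in[1,\infty]$. For an integrable random field $Y$ put $\zeta=Y-\E Y$. We use two conditions.
\begin{description}
\item[$(E)$] \emph{$\E e^{Y(\theta)}=1$ for every $\theta\in\Theta$.}
\item[$(I)$] \emph{For all $\theta\ne\theta'$ and all real $\lambda$ with $|\lambda|\le\lb$,}
\[
 \log\E\exp\Bigl\{\lambda\,\frac{\zeta(\theta)-\zeta(\theta')}{d(\theta,\theta')}\Bigr\}\le\frac{\lambda^2}2 .
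\]
\end{description}
Let $\YY$ be the class of fields satisfying $(E)$, $(I)$ and $Y(\theta_0)=0$, and put $R(\theta)=d(\theta,\theta_0)$. Theorems~\ref{Tmain} and~\ref{Ttail} also hold for the \emph{free} class, in which $Y(\theta_0)=0$ is dropped; one then sets $R\equiv\infty$. The restriction $\lb\ge1$ is a normalization: if $(I)$ holds with $\lb<1$, it holds for the metric $d/\lb$ with $\lb=1$.

Expectations and probabilities involving $\sup_\theta$ are defined as suprema over finite subsets of $\Theta$. If $\zeta$ has continuous paths, this agrees with the ordinary supremum, because the graph of the deterministic part has a countable dense subset.

Define
\[
 \psi(y)=\inf_{0<\lambda\le\lb}\bigl(y/\lambda+\lambda/2\bigr),\qquad y\ge0 .
\]
This function is concave and increasing, with $\psi(0)=0$. Hence it is subadditive and $\psi(y)/y$ is nonincreasing. Moreover,
\begin{equation}\label{psi}
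 \max\{\sqrt{2y},\,y/\lb\}\le\psi(y)\le\sqrt{2y}+y/\lb,
 \qquad |\lambda|\psi(y)\le y+\lambda^2/2\quad(|\lambda|\le\lb).
\end{equation}
For a Borel probability measure $\pi$ on $\Theta$, a constant $a>0$ and a level $y\ge0$, put
\begin{gather*}
 h(\theta,r)=-\log\pi(B(\theta,r)),\qquad
 F(\theta,r,y)=\int_0^r\psi\bigl(1+y+h(\theta,u)\bigr)\,du,\\
 \Phi^a(\theta,y)=\inf_{r\ge0}\bigl\{h(\theta,r)+aF(\theta,r,y)\bigr\},\qquad
 b^a_\pi(\theta,y)=\min\bigl\{aF(\theta,R(\theta),y),\;y+\Phi^a(\theta,y)\bigr\}.
\end{gather*}
The first term of $b^a_\pi$ is the cost of chaining from $\theta$ to $\theta_0$. In the second term, chaining stops at a radius $r$ depending on $\theta$, and the ball is paid for by its mass. The penalty generated by $\pi$ is
\begin{equation}\label{pendef}
 \pen^a_{\pi,\varrho}(\theta)=\sup_{y\ge0}\bigl\{b^a_\pi(\theta,y)-y/\varrho\bigr\}\;\ge0 .
\end{equation}
Multiplying $a$ by a constant has the same effect as multiplying $d$ by that constant. The choice $r=0$ shows that $\pen^a_{\pi,\varrho}(\theta)\le-\log\pi(\{\theta\})$, the penalty of the union bound.

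\begin{theorem}\label{Tmain}
Let $\varrho\in(0,1]$.
\begin{enumerate}
\item[(i)] For every $\pi$ and every $Y\in\YY$,
\[
 \E\exp\Bigl\{\varrho\sup_\theta\bigl[Y(\theta)-\pen^{1100}_{\pi,\varrho}(\theta)\bigr]\Bigr\}\le310 .
\]
\item[(ii)] Suppose that $\pen:\Theta\to\R$ satisfies \eqref{goal} for all $Y\in\YY$. Then for every finite $T\subseteq\Theta$ there is a probability measure $\pi$ such that
\[
 \pen(\theta)\ge\pen^{1/100}_{\pi,\varrho}(\theta)-\varrho^{-1}\log(3\QQ),\qquad\theta\in T .
\]
If the closed balls of $\Theta$ are compact, one $\pi$ serves for all $\theta\in\Theta$.
\end{enumerate}
\end{theorem}

The functions $b^a_\pi$ answer the same question at a fixed confidence level.

\begin{theorem}\label{Ttail}
Let $x\ge0$.
\begin{enumerate}
\item[(i)] For every $\pi$ and every $Y\in\YY$,
$\;\P\bigl(\sup_\theta[Y(\theta)-b^{1100}_\pi(\theta,x)]>0\bigr)\le17e^{-x}$.
\item[(ii)] Suppose that $z:\Theta\to\R$ satisfies $\P(\sup_\theta[Y(\theta)-z(\theta)]>0)<e^{-x}/2$ for all $Y\in\YY$. Then, in the same sense as in Theorem~\ref{Tmain}(ii), there is a $\pi$ with $z\ge b^{1/100}_\pi(\cdot,x)-\log6$.
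\end{enumerate}
\end{theorem}

Now let $\Theta\subseteq\R^p$ be convex, or open and connected. Let $V(\theta)$ be continuous and positive definite, and let $d(\theta,\theta')$ be the infimum of $\int(\dot\gamma^\top V(\gamma)\dot\gamma)^{1/2}$ over piecewise smooth paths $\gamma$ from $\theta$ to $\theta'$ in $\Theta$. The gradient condition of \cite{Sp09}, with $\lb=2\lambda^*$ in the notation used there, is as follows.
\begin{description}
\item[$(ED)$] \emph{$\zeta$ is continuously differentiable, and for all $\theta$, all $e\in\R^p\setminus\{0\}$ and $|\lambda|\le\lb$,}
\[
 \log\E\exp\bigl\{\lambda\,e^\top\nabla\zeta(\theta)\big/(e^\top V(\theta)e)^{1/2}\bigr\}\le\lambda^2/2 .
\]
\end{description}

\begin{proposition}\label{Psmooth}
Condition $(ED)$ implies $(I)$. If $\Theta$ is open and its closed $d$-balls are compact, then parts (ii) of Theorems~\ref{Tmain} and~\ref{Ttail} remain true when their hypotheses are imposed only on those $Y\in\YY$ which satisfy $(ED)$.
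\end{proposition}

So Theorem~\ref{Tmain} applies in the setting of \cite{Sp09} without condition $(V)$, and it is optimal there.

\subsection{Penalty via the volume}

The next bound has the same form as \eqref{old}. Here $\pen_\epsilon(\theta)=\inf_{B(\theta,\epsilon)}\pen$, which we assume to be measurable.

\begin{corollary}\label{Cvol}
Let $\mm$ be a Borel measure with $\mm(B(\theta,r))\ge vr^p$ for all $\theta$ and all $r\le\epsilon$, where $p\ge1$ and $v>0$. If $\varrho<1$, put $\kappa(\theta)=1/(1-\varrho)$. If $\varrho=1$, assume $\lb=\infty$ and put $\kappa(\theta)=1+(R(\theta)+\epsilon)^2/p$. Suppose that $\pen\ge0$ and
\begin{equation}\label{new}
 \frac1v\int_\Theta\max\Bigl\{\frac1\epsilon,\frac{\psi(p\kappa+\pen_\epsilon)}p\Bigr\}^p e^{-\pen_\epsilon}\,d\mm\le1 .
\end{equation}
Then \eqref{goal} holds for all $Y\in\YY$ with $\QQ=310e^{32p}$.
\end{corollary}

For $\Theta=\R^p$, condition $(V)$ of \cite{Sp09} with constant $\nu_1$ gives the volume assumption with $d\mm=\sqrt{\det V}\,d\theta$ and $v=\omega_p\nu_1^{-p}$, where $\omega_p$ is the volume of the unit ball. A finite integral in \eqref{new} can be brought below one by adding a constant to $\pen$. The factor $e^{-\varrho\pen_\epsilon}$ of \eqref{old} is thus replaced by $e^{-\pen_\epsilon}$ times a polynomial weight. This weight cannot be reduced.

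\begin{theorem}\label{Ttest}
Let $\Theta=\R^p$ and $V\equiv V^*$, so that $R(\theta)=\|\sqrt{V^*}(\theta-\theta_0)\|$. Let $\pen\ge0$ be Lipschitz. Call $\pen$ admissible if \eqref{goal} holds for all $Y\in\YY$ with one finite $\QQ$.
\begin{enumerate}
\item[(a)] For $\varrho<1$, $\pen$ is admissible if and only if $\int\psi(1+\pen)^pe^{-\pen}d\theta<\infty$.
\item[(b)] For $\varrho=1$ and $\lb=\infty$, $\pen$ is admissible if and only if $\int(1+R)^pe^{-\pen}d\theta<\infty$.
\item[(c)] For $\varrho=1$ and $\lb<\infty$, no penalty is admissible.
\end{enumerate}
\end{theorem}

For example, when $\varrho<1$ the penalty $p\log(1+R)+\delta\log\log(e+R)$ is admissible exactly for $\delta>1+p/2$ if $\lb=\infty$, and exactly for $\delta>1+p$ if $\lb<\infty$. Condition \eqref{old} needs the leading term $\varrho^{-1}p\log R$. In case (b), the penalty $2p\log(1+R)+\delta\log\log(e+R)$ is admissible exactly for $\delta>1$.

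\subsection{The exact constant for large samples}

\begin{theorem}\label{Texact}
Let $\Theta\subset\R^p$ be a fixed compact convex set with nonempty interior. Let $V\equiv nV_1$ for a fixed positive definite $V_1$, and put $N=\sqrt{\det V}\,\mathrm{vol}(\Theta)$. Suppose that $z_n\to\infty$ and
\[
 \frac{N\,\psi(z_n)^p\,e^{-z_n}}{p!\,\omega_p}\to\alpha\in(0,1)\qquad(n\to\infty).
\]
Then $\sup_{Y\in\YY}\P(\sup_\theta Y(\theta)>z_n)\to\alpha$. The same holds if the supremum is restricted to fields satisfying $(ED)$.
\end{theorem}

The smallest constant penalty that is valid at level $\alpha$ is therefore
\[
 \log N+p\log\psi(\log N)-\log(p!\,\omega_p\,\alpha)+o(1).
\]
The first term is the familiar $\frac p2\log n+O(1)$. The second has order $\log\log n$, and no argument using only $(E)$ and $(ED)$ can remove it.

\subsection{Some corollaries}

Let $\zeta$ have continuous paths. Since $\LL(\tilde\theta,\theta_0)\ge0$, the following statement is immediate from Theorems~\ref{Tmain}(i) and~\ref{Ttail}(i) and Markov's inequality.

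\begin{corollary}\label{Cconc}
Suppose that $Y=\LL(\cdot,\theta_0)+\MM$ satisfies $(E)$ and $(I)$. For all $\pi$, $x\ge0$ and $\varrho\in(0,1]$,
\[
 \P\bigl(\MM(\tilde\theta)>\pen^{1100}_{\pi,\varrho}(\tilde\theta)+x\bigr)\le310e^{-\varrho x},
 \qquad
 \P\bigl(\MM(\tilde\theta)>b^{1100}_\pi(\tilde\theta,x)\bigr)\le17e^{-x}.
\]
The set $\{\theta:\LL(\tilde\theta,\theta)\le\sup_{\theta'}[b^{1100}_\pi(\theta',x)-\MM(\theta')]\}$ contains $\theta_0$ with probability at least $1-17e^{-x}$.
\end{corollary}

\subsection{Discussion}

\subsubsection*{What is optimal}
The converses concern the worst case over $\YY$. A particular model may need less. For instance, in the Gaussian shift model the left side of \eqref{goal} at $\varrho=1$ equals $(2\pi)^{-p/2}\int\sup_\theta e^{-\|u-\theta\|^2/2-\pen(\theta)}du$. For Lipschitz $\pen$ this is finite as soon as $\int e^{-\pen}<\infty$, which is weaker than the test in Theorem~\ref{Ttest}(b). Misspecification is not the cause of the difference. The extremal fields below are log-likelihood ratios of correctly specified models.

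\subsubsection*{Constants}
We have not determined the best value of $a$ in general, and the constants $1100$ and $1/100$ are crude. For particular values of the parameters, the bound of \cite{Sp09} can be numerically smaller than that of Corollary~\ref{Cvol}. The absolute constants affect neither Theorem~\ref{Ttest} nor Theorem~\ref{Texact}.

\section{Single-index regression}\label{Ssi}

Let $U_1,\dots,U_n$ be independent responses with $\log\E e^{\lambda(U_i-\E U_i)}\le\sigma_i^2\lambda^2/2$ for all $\lambda$. Bounded responses are an example. For design vectors $X_i\in\R^p$, a $1$-Lipschitz link $f$, a cumulant function $D$ and $\mu>0$, consider
\[
 \LL(\theta)=\mu\sum_i\bigl\{U_if(X_i^\top\theta)-D(f(X_i^\top\theta))\bigr\},\qquad\theta\in\R^p .
\]
Assume that $\theta_0$ and $\tilde\theta$ exist and that $V^*=\mu^2\sum_i\sigma_i^2X_iX_i^\top$ is nonsingular. By independence, $(I)$ holds with $\lb=\infty$ and $d(\theta,\theta')=\|\sqrt{V^*}(\theta-\theta')\|$. Theorem~\ref{Ttest}(b) gives
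\[
 \E\sup_\theta\frac{\exp\{\LL(\theta,\theta_0)+\MM(\theta)\}}{(1+R(\theta))^{2p}\log^2(e+R(\theta))}\le C_p ,
\]
where $C_p$ depends only on $p$, as a linear change of variables shows. Hence $\MM(\tilde\theta)$ exceeds $2p\log(1+R(\tilde\theta))+2\log\log(e+R(\tilde\theta))+x$ with probability at most $C_pe^{-x}$. The exponent in this tail bound is exactly one, and the link need not be differentiable.

\section{Penalized bounds for a random field}\label{Sfield}

In this section $s,t$ denote points of $\Theta$ and $M=-\E Y$. Thus $Y=\zeta-M$, and $M\ge0$ by $(E)$ and Jensen's inequality. By $(I)$ the field $\zeta$ is continuous in probability, so we may take it to be jointly measurable.

\subsection{A local bound}

The first lemma is a standard chaining estimate, of the type proved in \cite{KR04,Be07,HS}. We give the proof in order to fix the constants.

\begin{lemma}\label{Lchain}
Given $\pi$ and $Y\in\YY$, there is a random variable $W\ge0$ with $\E e^{2W}\le2$ such that, for each $s,t$, almost surely
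\begin{align}
 |\zeta(t)-\zeta(s)|&\le24F(t,d(t,s),W)+24F(s,d(t,s),W),\label{L1}\\
 Y(t)&\le24F(t,R(t),W).\label{L2}
\end{align}
\end{lemma}

\begin{proof}
Let $\xi(u,v)=|\zeta(u)-\zeta(v)|/d(u,v)$, with $\xi(u,u)=0$. The function $\phi=\exp(\psi^{-1}/2)$ is convex and increasing. By $(I)$, $\P(\xi>\psi(y))\le2e^{-y}$, so $\E\phi(\xi)\le\int_0^\infty\min(1,2w^{-2})\,dw<3$. Put
\[
 W_0=\iint\phi(\xi(u,v))\,\pi(du)\,(\pi+\delta_{\theta_0})(dv),\qquad W=(\tfrac12\log W_0-1)_+ .
\]
Then $\E e^{2W}\le1+6e^{-2}<2$. Suppose that $B,B'$ have $\pi$-masses $e^{-h},e^{-h'}$ and that $d\le D$ on $B\times B'$. By Jensen's inequality, the $\pi$-averages of $\zeta$ over $B$ and $B'$ differ by at most
\begin{equation}\label{link}
 D\,\psi\bigl(4(1+W)+2h+2h'\bigr).
\end{equation}
The same holds with $\zeta(\theta_0)$ in place of the second average and $h'=0$.

Let $\delta=d(t,s)>0$ and $r_k=2^{-k}\delta$. We may assume that the right side of \eqref{L1} is finite, so that all balls around $s$ and $t$ have positive mass. Let $A_k(t)$ be the average of $\zeta$ over $B(t,r_k)$. Since $\E|A_k(t)-\zeta(t)|\le r_k$, we have $A_k(t)\to\zeta(t)$ almost surely. By \eqref{link} with $D=3r_k/2$,
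\[
 |A_k(t)-A_{k+1}(t)|\le6r_k\psi(1+W+h(t,r_{k+1}))\le24\int_{r_{k+2}}^{r_{k+1}}\psi(1+W+h(t,u))\,du .
\]
So $|\zeta(t)-A_0(t)|\le24F(t,\delta/2,W)$, and likewise for $s$. With $D=3\delta$, \eqref{link} gives
\[
 |A_0(t)-A_0(s)|\le6\delta\psi(1+W+h(t,\delta))+6\delta\psi(1+W+h(s,\delta)).
\]
Each term is at most $12$ times the corresponding integral over $[\delta/2,\delta]$. This proves \eqref{L1}.

For \eqref{L2}, which is trivial in the free case, take $\delta=R(t)$ and $D=2\delta$. Then $|A_0(t)-\zeta(\theta_0)|\le8\delta\psi(1+W+h(t,\delta))$. It remains to use $\zeta(\theta_0)=0$ and $Y\le\zeta$.
\end{proof}

The mean $M$ may be irregular, so $Y$ itself need not be nearly constant on small balls. We therefore move the mass of $\pi$ to points where $M$ is small. This develops the choice of a ball center minimizing mean plus penalty in \cite{Sp09}. Fix a finite set $T\subseteq\Theta$ and write $\ell_k=2^k$ for $k\ge0$.

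\begin{lemma}\label{Lmove}
There are nonrandom measurable maps $\sigma_k:\Theta\to T$ with the following property. Almost surely, whenever $t\in T$, $y\ge W$ and $r\ge0$ satisfy $\ell_k/2<1+y+h(t,r)\le\ell_k$,
\[
 Y(\sigma_k(s))\ge Y(t)-528F(t,r,y)\qquad\text{for all }s\in B(t,r).
\]
\end{lemma}

\begin{proof}
Write $\ell=\ell_k$, $L=48\psi(2\ell)$ and
\[
 \Gamma(t)=\int_0^\infty\psi(\ell+h(t,u))\,\one\{h(t,u)>\ell\}\,du .
\]
Let $\sigma_k(s)$ be the first minimizer of $M(t')+24\Gamma(t')+Ld(t',s)$ over $t'\in T$.

Let $t,y,r$ be as in the statement, with $F(t,r,y)<\infty$, and put $H=1+y+h(t,r)$. The integrand of $\Gamma(t)$ vanishes for $u\ge r$. For $u\le r$ we have $\ell+h(t,u)\le3(1+y+h(t,u))$. Hence $\Gamma(t)\le3F(t,r,y)$. Also $r\psi(2\ell)\le4r\psi(H)\le4F(t,r,y)$.

Put $t'=\sigma_k(s)$. Since $1+W\le\ell$, inequality \eqref{L1} gives
\[
 \zeta(t)-\zeta(t')\le24\Gamma(t)+24\Gamma(t')+Ld(t,s)+Ld(t',s).
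\]
The choice of $t'$ gives $M(t')-M(t)\le24\Gamma(t)-24\Gamma(t')+Ld(t,s)-Ld(t',s)$. Adding the two inequalities,
\[
 Y(t)-Y(t')\le48\Gamma(t)+2Lr\le(144+384)F(t,r,y).\qedhere
\]
\end{proof}

\subsection{A global bound}

In this subsection $a=1100$, $\Phi=\Phi^a$ and $\rr_k=\ell_k/(24a\psi(\ell_k))$. The sequence $\rr_k$ is nondecreasing. Each $k$ needs its own relocated copy of $\pi$. The next lemma shows that, when the radii are chosen optimally, these copies can be given bounded total mass.

\begin{lemma}\label{Lglobal}
Let $v_k:\Theta\to[0,\infty)$ be measurable with $\sum_kv_k\le5$. There is a random variable $Z\ge0$ with $\E Z\le15$ such that, almost surely, for all $t\in T$ and $y\ge W$ with $\Phi(t,y)<\infty$, at least one of the following holds.
\begin{enumerate}
\item[(G1)] $Y(t)\le\log Z+\Phi(t,y)$.
\item[(G2)] For some $k$ with $1+y\le\ell_k<4(1+y)$,
\[
 Y(t)\le\log Z+\Phi(t,y)-\log\inf_{B(t,\rr_k)}v_k .
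\]
In addition, $F(t,\delta,y)\le(1+y)/(12a)+2\delta\psi(1+y)$ for all $\delta\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put
\[
 w_k(s)=e^{-\ell_k/96}+\one\{\ell_k/8<h(s,2\rr_k)\le\ell_k\}+v_k(s),
 \qquad Z=\sum_k\int w_k(s)\,e^{Y(\sigma_k(s))}\pi(ds).
\]
The first terms of $w_k$ sum to less than $7$. Since $h(s,2\rr_k)$ is nonincreasing in $k$, the indicator is nonzero for at most three $k$. So $\sum_kw_k\le15$, and $\E Z\le15$ by $(E)$.

The function minimized in $\Phi(t,y)$ is lower semicontinuous in $r$ and tends to infinity. Let $r$ be a minimizer. Put $F=F(t,r,y)$ and $H=1+y+h(t,r)$, and define $k$ by $\ell_k/2<H\le\ell_k$. Keep in $Z$ only the $k$th term and the ball $B(t,r)$. Since $528\le a/2$, Lemma~\ref{Lmove} gives
\begin{equation}\label{basic}
 Y(t)\le\log Z+\Phi(t,y)-aF/2-\log\inf_{B(t,r)}w_k .
\end{equation}
If $aF>H/24$, then $aF/2\ge\ell_k/96$, and (G1) follows from the first term of $w_k$.

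Now let $aF\le H/24$. From $r\psi(H)\le F$ we get $r\le\rr_k$. Suppose first that $h(t,r)\ge H/2$. Comparing the minimizer $r$ with the radius $3\rr_k$ gives
\[
 h(t,3\rr_k)\ge h(t,r)-3a\rr_k\psi(H)\ge H/2-\ell_k/8>\ell_k/8 .
\]
For $s\in B(t,r)$ we have $B(t,r)\subseteq B(s,2\rr_k)\subseteq B(t,3\rr_k)$. So the indicator in $w_k(s)$ equals one, and (G1) follows again.

Finally, suppose that $h(t,r)<H/2$. Then $H<2(1+y)$, so $1+y\le\ell_k<4(1+y)$. Statement (G2) follows from \eqref{basic} and from $F(t,\delta,y)\le F+\delta\psi(H)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Ttail}(i)]
Take $v_k=\one\{1+x\le\ell_k<4(1+x)\}$ and $y=x$. On the event $\{W\le x,\ Z\le e^x\}$, Lemma~\ref{Lglobal} and \eqref{L2} give $Y(t)\le b^a_\pi(t,x)$ for all $t\in T$. The complement has probability at most $2e^{-2x}+15e^{-x}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}(i)]
First let $\varrho<1$. Put $\beta=(1-\varrho)/\varrho$, $\ell_*=1+1/\beta$, $q(s)=1+(120R(s))^2$ and $\pen=\pen^a_{\pi,\varrho}$. Apply Lemma~\ref{Lglobal} with
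\[
 v_k(s)=\frac{\ell_*}{\ell_k}\one\{\ell_k\ge\ell_*\}+\one\bigl\{\tfrac34q(s)<\ell_k<6q(s)\bigr\}.
\]
These sum to at most $2+3$. We claim that for all $t\in T$
\begin{equation}\label{path}
 Y(t)-\pen(t)\le\max\{1+W/\varrho,\;3+\log Z+2\beta W\}.
\end{equation}

Fix $t$ with $\pen(t)<\infty$ and write $R=R(t)$. Put $y_1=(120R)^2$ if $120R\le\lb$, and $y_1=\infty$ otherwise. By \eqref{psi},
\begin{equation}\label{y1}
 120R\psi(1+y)\ge y\quad(y\le y_1),\qquad
 120R\psi(1+y)\le(\sqrt2+1)(1+y)\quad(y\ge y_1).
\end{equation}
Choose $y_0=\min(y_1,1/\beta)$ and $y=\max(W,y_0)$. Note that $\beta y\le\beta W+1$. By \eqref{pendef}, one of the following two cases occurs.

\emph{Case 1: $aF(t,R,y)\le\pen(t)+y/\varrho$.} If $y=W$, then \eqref{L2} gives $Y(t)-\pen(t)\le W/\varrho$. If $y=y_0$, then \eqref{y1} gives $(a-24)F(t,R,y)\ge y\ge y/\varrho-1$, and \eqref{L2} gives $Y(t)-\pen(t)\le1$.

\emph{Case 2: $\Phi(t,y)\le\pen(t)+\beta y$.} Under (G1), \eqref{path} is immediate. Under (G2) there are three possibilities.
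\begin{itemize}
\item Suppose $y\ge1/\beta$. Then $\ell_k\ge\ell_*$ and $v_k\ge\ell_*/\ell_k\ge1/(4\beta y)$. Since $\log(4u)\le u+1$, we get $Y(t)-\pen(t)\le\log Z+2\beta y+1$.
\item Suppose $y=y_1<1/\beta$. Then $q(t)=1+y$. The function $\sqrt q$ is $120$-Lipschitz, and $120\rr_k\le(5/a)\sqrt{\ell_k/2}\le0.01\sqrt{q(t)}$. So $v_k\ge1$ on $B(t,\rr_k)$, and $Y(t)-\pen(t)\le\log Z+\beta y$.
\item Suppose $y_1<y=W<1/\beta$. By \eqref{L2}, the last part of (G2) and \eqref{y1},
\[
 Y(t)\le\bigl(2/a+0.4(\sqrt2+1)\bigr)(1+W)\le1+W .
\]
This suffices because $\pen(t)\ge0$.
\end{itemize}
This proves \eqref{path}. By H\"older's inequality,
\[
 \E e^{\varrho\max_T(Y-\pen)}\le e\,\E e^W+e^3(\E Z)^\varrho(\E e^{2W})^{1-\varrho}\le e\sqrt2+15e^3<310 .
\]
For $\varrho=1$, use $\pen^a_{\pi,\varrho'}\le\pen^a_{\pi,1}$ for $\varrho'<1$, let $\varrho'\uparrow1$, and apply Fatou's lemma.
\end{proof}

\subsection{A lower bound}

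In this subsection $c=1/100$. We use a cone with a random apex. Processes of this kind are the classical test of necessity for majorizing measures; see \cite{Ta90}. Here the cone has to be compatible with $(E)$, and its height has to be kept without a multiplicative loss.

\begin{lemma}\label{Lcone}
Let $\pi$ have finite support $T$, and let $y:T\to[0,\infty)$. Put $b(s)=b^c_\pi(s,y(s))$. Let $S$ equal $s\in T$ with probability $\pi(s)e^{-y(s)}$, and let it equal an extra symbol $\dagger$ otherwise. Define
\[
 G(t)=\bigl[b(S)-2cF\bigl(S,2d(S,t),y(S)\bigr)\bigr]_+\quad\text{if }S\ne\dagger,
 \qquad G\equiv0\quad\text{if }S=\dagger .
\]
Put $m(t)=\E e^{G(t)}$ and $Y=G-\log m$. Then $Y\in\YY$ and $\int m\,d\pi\le3$. On $\{S\ne\dagger\}$ we have $Y(S)=b(S)-\log m(S)$.
\end{lemma}

\begin{proof}
Condition $(E)$ and the last assertion are clear. Since $b(s)\le cF(s,R(s),y(s))$, we have $Y(\theta_0)=0$ when $R$ is finite.

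To check $(I)$, fix $t\ne t'$ and put $\xi=(G(t)-G(t'))/d(t,t')$. Let
\[
 \eta=y(S)+\max\{h(t,d(t,S)),\,h(t',d(t',S))\}
\]
on $\{S\ne\dagger\}$, and $\eta=0$ elsewhere. If $r=d(S,t)\le d(S,t')$, then $B(S,2r)\supseteq B(t,r)$, so $h(S,2r)\le h(t,r)$. The other case is symmetric. Hence $|\xi|\le4c\,\psi(1+\eta)$.

For every $u\in[0,1]$ we have $\pi\{s:\pi(B(t,d(t,s)))\le u\}\le u$. So $\int e^{h(t,d(t,s))/2}\pi(ds)\le2$, and $\E e^{\eta/2}\le5$. Symmetrization, \eqref{psi} and Jensen's inequality give, for $|\lambda|\le\lb$,
\[
 \E e^{\lambda(\xi-\E\xi)}\le\E\cosh(2\lambda\xi)\le\E e^{0.08(1+\eta+\lambda^2/2)}\le e^{0.08(1+2\log5)+0.04\lambda^2}\le e^{0.34+0.04\lambda^2}.
\]
For $|\lambda|\ge1$ this is at most $e^{\lambda^2/2}$. At $\lambda=1$ it shows that $\E\cosh(2\xi)\le3/2$. For $|\lambda|\le1$, therefore,
$\E\cosh(2\lambda\xi)\le1+\lambda^2(\E\cosh(2\xi)-1)\le e^{\lambda^2/2}$.
This proves $(I)$.

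Finally, fix $s\in T$ and write $f(r)=cF(s,r,y(s))$ and $\Phi=\Phi^c(s,y(s))$. Since $\pi(B(s,r))e^{-f(r)}\le e^{-\Phi}$,
\[
 \int e^{-2f(d(s,t))}\pi(dt)=\int_0^\infty\pi(B(s,r))\,2f'(r)e^{-2f(r)}\,dr\le2e^{-\Phi}.
\]
Using $b(s)-y(s)\le\Phi$ and $e^{[u]_+}\le1+e^u$, we obtain $\int m\,d\pi\le1+2\sum_s\pi(s)=3$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{Tmain}(ii) and~\ref{Ttail}(ii)]
For $t\in\Theta$, let $C_t$ be the set of measures $\pi$ for which the asserted inequality holds at $t$. We first show:
\begin{equation}\label{kkm}
 \text{every finitely supported }\pi\text{ lies in }C_s\text{ for some }s\text{ with }\pi(s)>0 .
\end{equation}
Suppose that this fails for some $\pi$. In the case of Theorem~\ref{Tmain}, choose at each support point a level $y(s)$ with $b(s)-y(s)/\varrho-\pen(s)>\varrho^{-1}\log(3\QQ)$. By Jensen's inequality, the field of Lemma~\ref{Lcone} satisfies
\[
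 \E e^{\varrho\sup(Y-\pen)}\ge\sum_s\pi(s)\,m(s)^{-\varrho}e^{\varrho(b(s)-\pen(s))-y(s)}>3\QQ\int m^{-\varrho}d\pi\ge\QQ ,
\]
which is a contradiction. In the case of Theorem~\ref{Ttail}, take $y\equiv x$. Then $Y(S)>z(S)$ on the event $\{S\ne\dagger,\ m(S)\le6\}$. This event has probability at least $e^{-x}/2$, which is again a contradiction.

Next we show that $C_t$ is closed. We do so in two spaces: the simplex of probability measures on a finite set, and, when balls are compact, the sub-probability measures on $\Theta$ with the vague topology. In both, $\pi(B(t,r))$ is jointly upper semicontinuous in $(\pi,r)$. So $h$ is jointly lower semicontinuous, and by Fatou's lemma so is $F$. Since $F(t,r,y)\ge r$, only bounded $r$ matter in any sublevel set of $h+cF$. Thus $\Phi^c$ is lower semicontinuous in $\pi$, and so are $b^c_\pi$ and $\pen^c_{\pi,\varrho}$.

The Knaster--Kuratowski--Mazurkiewicz lemma \cite{KKM} states that closed subsets $C_t$, $t\in T$, of the simplex over a finite set $T$ have a common point if \eqref{kkm} holds on that simplex. This proves the assertion for finite $T$.

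If balls are compact, the sub-probability measures form a vaguely compact set, in which the $C_t$ have the finite intersection property. So all the $C_t$ have a common element. Adding mass to make it a probability measure can only decrease $b^c_\pi$.
\end{proof}

\subsection{Smooth case}

\begin{proof}[Proof of Proposition~\ref{Psmooth}]
Along a path of length $l$, the ratio $(\zeta(t)-\zeta(s))/l$ is an average of normalized directional derivatives. Jensen's inequality and $(ED)$ bound its Laplace transform by $e^{\lambda^2/2}$. Letting $l\downarrow d(t,s)$ gives $(I)$.

The proof of the converses uses only the fields of Lemma~\ref{Lcone}. Such a $G$ has finitely many sample paths, each Lipschitz and compactly supported. For $\varepsilon\in(0,1)$ and a smooth probability density $\varphi$ supported near the origin, put
\[
 G_\varepsilon=(1-\varepsilon)\{G*\varphi-G*\varphi(\theta_0)\}.
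\]
The centered derivative of $G_\varepsilon$ at $t$ in direction $e$ is the limit, as $\eta\downarrow0$, of the $\varphi$-average over $u$ of $(1-\varepsilon)\{\zeta(t-u+\eta e)-\zeta(t-u)\}/\eta$. The matrix $V$ is uniformly continuous and uniformly positive definite near the supports. So, if the support of $\varphi$ is small enough, then for all relevant $t,u$ and small $\eta$
\[
 (1-\varepsilon)\,d(t-u+\eta e,t-u)\le\eta\,(e^\top V(t)e)^{1/2}.
\]
Now $(I)$ and Jensen's inequality give $(ED)$ for $G_\varepsilon-\log\E e^{G_\varepsilon}$. As $\varepsilon$ and the support of $\varphi$ shrink, these fields tend uniformly to $Y$. The strict inequalities in the proof of \eqref{kkm} therefore persist.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cvol}]
Let $a=1100$. Choose a probability measure $\pi$ that dominates the measure whose total mass is the left side of \eqref{new}. Fix $t$ and put $P=\pen(t)$. Let $\kappa_t=1/(1-\varrho)$ if $\varrho<1$, and $\kappa_t=1+R(t)^2/p$ if $\varrho=1$. Put $r_t=\min\{\epsilon,\,p/\psi(p\kappa_t+P)\}$.

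On $B(t,\epsilon)$ we have $\kappa\ge\kappa_t\ge1$ and $\pen_\epsilon\le P$. The function $u\mapsto e^{-u}\psi(p\kappa_t+u)^p$ is nonincreasing on $[0,\infty)$. Hence $\pi\ge e^{-P}v^{-1}r_t^{-p}\,\mm$ on $B(t,\epsilon)$. This bounds $h$, and by concavity of $\psi$ it also bounds $F$:
\begin{equation}\label{hF}
 h(t,r)\le P+p\log_+(r_t/r),\qquad
 F(t,r,y)\le r\,\psi\bigl(1+y+P+p+p\log_+(r_t/r)\bigr).
\end{equation}
Take $w=y/(p\kappa_t)$ and $r=r_t/(a(1+w))$. The argument of $\psi$ in \eqref{hF} is then at most $(p\kappa_t+P)(2+2w+\log a)$. So $aF(t,r,y)\le p(2+\log a)$, and
\[
 \Phi^a(t,y)\le P+p\log(1+w)+17p .
\]
If $\varrho<1$, then $p\log(1+w)\le(1-\varrho)y\le y/\varrho-y$. Hence $\pen^a_{\pi,\varrho}(t)\le P+17p$.

Let $\varrho=1$. For $w\le2a^2$ we have $\log(1+w)\le15$. For $w>2a^2$, that is $y>2a^2(p+R(t)^2)$, apply \eqref{hF} with $r=\max(R(t),r_t)$. Since $r^2\le p+R(t)^2$,
\[
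 aF(t,R(t),y)\le ar\sqrt{2(1+y+P+p)}\le a^2r^2+\tfrac12(1+y+P+p)\le y+P+p .
\]
Hence $\pen^a_{\pi,1}(t)\le P+32p$. In both cases Theorem~\ref{Tmain}(i) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Ttest}]
We may assume $V^*=I$ and $\theta_0=0$. Sufficiency follows from Corollary~\ref{Cvol} with $\epsilon=1$, after adding a constant to $\pen$. Indeed, $\pen-\pen_\epsilon$ is bounded, and in case (b) we also have $\pen=O(1+R)$.

For necessity we use an elementary fact. If $\lambda\ge1$ is a $K$-Lipschitz function and $c'>0$, then
\begin{equation}\label{kernel}
 \sup_s\int\lambda(t)^pe^{-c'\lambda(t)\|t-s\|}\,dt<\infty .
\end{equation}
To see this, note that $\lambda(t)/\lambda(s)\in[1/2,3/2]$ when $\|t-s\|\le\lambda(s)/(2K)$, and that $1\le\lambda(t)\le3K\|t-s\|$ otherwise.

Let $\pen$ be admissible and $c=1/100$. By Theorem~\ref{Tmain}(ii) there are $\pi$ and $L$ with $b^c_\pi(t,y)\le\pen(t)+L+y/\varrho$ for all $t,y$. So, for each $t$ and $y$, either
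\begin{equation}\label{alt1}
 cR(t)\psi(1+y)\le\pen(t)+L+y/\varrho,
\end{equation}
or there is an $r$ such that $h=h(t,r)$ satisfies
\begin{equation}\label{alt2}
 h+cr\psi(1+y+h)\le\pen(t)+L+(1/\varrho-1)y .
\end{equation}

(a) Take $y=0$ and $\lambda=\psi(1+\pen)$. On the set where \eqref{alt1} holds, $\pen\ge cR-L$, so this set contributes a finite amount to the integral. Suppose that \eqref{alt2} holds. If $h\ge\pen(t)/2$, then $\lambda(t)\le2\psi(1+h)$ and
\[
 e^{-\pen(t)}\le e^L\pi(B(t,r))e^{-cr\lambda(t)/2}\le e^L\int e^{-c\lambda(t)\|t-s\|/2}\pi(ds).
\]
If $h<\pen(t)/2$, then $h+cr/2\le\frac34\pen(t)+L/2$ and
\[
 \lambda(t)^pe^{-\pen(t)}\le Ce^{-3\pen(t)/4}\le C'\int e^{-c\|t-s\|/2}\pi(ds),
\]
with $C,C'$ independent of $t$. Integrate over $t$ and use \eqref{kernel}.

(b) Take $y=c^2R(t)^2/2$ and $\lambda=(2+c^2R^2)^{1/2}$. Under \eqref{alt1}, $\pen\ge c^2R^2/2-L$. Under \eqref{alt2}, $e^{-\pen(t)}\le e^L\int e^{-c\lambda(t)\|t-s\|}\pi(ds)$. Conclude by \eqref{kernel}.

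(c) If $cR(t)\ge2\lb$, then \eqref{alt1} fails for all large $y$. So \eqref{alt2} holds with radii tending to zero, and $\pi(\{t\})\ge e^{-\pen(t)-L}>0$. This cannot hold for uncountably many $t$.
\end{proof}

The last proof uses the energy of the kernel $e^{-\|t-s\|}$. The resulting capacity is the maximum diversity of a metric space, and the constant $p!\,\omega_p$ is known from its large-scale asymptotics \cite{BC,LR}.

\begin{proof}[Proof of Theorem~\ref{Texact}]
After a linear change of variables, $d$ is Euclidean and $\Theta$ is a dilate of a fixed convex body, with volume $N$. Write $z=z_n$, so that $z\sim\log N$. Put $J(L)=\int e^{-L\|u\|}du=p!\,\omega_pL^{-p}$ and fix $\delta\in(0,1)$. All estimates below are uniform in $Y$ and in the finite set $T$.

\emph{Upper bound.} Take a maximal $\eta$-separated subset of $\Theta$ with $\eta=z^{-2}$. It has $O(Nz^{4p})=e^{z+o(z)}$ pairs of points at distance at most $3$. By $(I)$, with probability $1-o(1)$ all these pairs satisfy
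\[
 |\zeta(u)-\zeta(u')|\le(1+\delta)\psi(z)\|u-u'\| .
\]
For uniform $\pi$, convexity gives $h(t,u)\le p\log_+(\operatorname{diam}\Theta/u)$. Hence $F(t,\eta,z)=O(1/z)$. By \eqref{L1}, on $\{W\le z\}$ the value of $\zeta$ at each point of $T$ is within $O(1/z)$ of its value at the nearest net point.

Cut the segment between $s,t\in T$ into at most $\|t-s\|+1$ pieces of length at most one, and round their endpoints to the net. For large $n$ we obtain an event $\Omega_0$ of probability $1-o(1)$ on which
\[
 |\zeta(t)-\zeta(s)|\le L\|t-s\|+\delta\quad(s,t\in T),\qquad L=(1+2\delta)\psi(z).
\]
Let $A=\Omega_0\cap\{\max_TY>z\}$. Let $\mu(s)$ be the probability that $A$ occurs and $s$ is the first maximizer. For each $t\in T$, condition $(E)$ gives
\[
 1\ge e^{z-\delta}\sum_s\mu(s)\,e^{M(s)-M(t)}e^{-L\|t-s\|}.
\]
Multiply by $\mu(t)$, sum over $t$, and symmetrize. Since $\cosh\ge1$, the function $M$ drops out:
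\[
 \P(A)\ge e^{z-\delta}\langle\mu,\mu\rangle,\qquad\text{where }
 \langle\mu,\nu\rangle=\iint e^{-L\|t-s\|}\mu(ds)\nu(dt).
\]
This kernel is positive definite. Let $\nu$ be Lebesgue measure on the $1$-neighborhood of $\Theta$. Then $\langle\mu,\nu\rangle\ge(1-o(1))\P(A)J(L)$ and $\langle\nu,\nu\rangle\le(1+o(1))NJ(L)$. By the Cauchy--Schwarz inequality,
\[
 \P(A)\le(1+o(1))\,e^{\delta-z}N/J(L)\to e^\delta(1+2\delta)^p\alpha .
\]

\emph{Lower bound.} Put $L=(1-\delta)\psi(z)$ and fix $C$ with $e^C>2/\delta$. With probability $\alpha'=(1-\delta)^{p+1}\alpha$, draw $S$ uniformly from $\Theta$ and set $G(t)=[z+C-L\|t-S\|]_+$. Otherwise set $G\equiv0$. The cone has radius $O(\sqrt z)$. Also set $G\equiv0$ if $\theta_0$ is within distance one of its support, which has probability $o(1)$. For large $n$ and all $t$,
\[
 \E e^{G(t)}\le1+e^{z+C}\alpha'J(L)/N=1+e^C(1-\delta+o(1))<e^C .
\]
So $Y=G-\log\E e^G$ exceeds $z$ somewhere with probability $\alpha'-o(1)$.

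It remains to check $(I)$. A difference quotient $\xi$ of $G$ satisfies $|\xi|\le L$ and $\P(\xi\ne0)\le q$, where $q=O(z^{p/2}/N)=e^{-z+o(z)}$. For large $n$ and $|\lambda|\le\lb$, Taylor's formula and \eqref{psi} give
\[
 \E e^{\lambda(\xi-\E\xi)}\le1+\tfrac{\lambda^2}2qL^2e^{|\lambda|L(1+q)}
 \le1+\tfrac{\lambda^2}2qL^2e^{(1-\delta/2)(z+\lambda^2/2)}
 \le1+\tfrac\delta2\cdot\tfrac{\lambda^2}2e^{(1-\delta/2)\lambda^2/2}.
\]
This is at most $e^{\lambda^2/2}$, since $e^w-1\ge\varepsilon we^{(1-\varepsilon)w}$ for $w\ge0$ and $\varepsilon\in[0,1]$. If the cone is mollified on a sufficiently small scale, the same bounds hold for its directional derivatives, which gives $(ED)$. Letting $\delta\downarrow0$ in both bounds completes the proof.
\end{proof}

\end{document}
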